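\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\begin{document}

\centerline{\Large Transversal Canonical Bases}
\centerline{\Large and Linked Pairs of Saddles}

\vspace{0.5cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\it Abstract. We give a short self-contained proof of the theorem of Novikov and Levitt: a $C^1$ flow on a closed oriented surface, with nondegenerate saddles as its only critical points and without saddle connections or periodic trajectories, has a canonical basis of cycles transversal to it. The known proof for arbitrary genus starts from Levitt's theorem on pants decompositions. Ours rests on one elementary move, the pushing of a transversal curve across saddles. The same argument applies to every holomorphic 1-form with simple zeroes, generic or not. It also yields Novikov's gluing of a generic foliation from a sphere and $g$ tori.}

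\vspace{0.5cm}

{\bf Introduction}. An irrational straight line flow on the torus is transversal both to the parallel and to the meridian. Cutting along these two curves, one sees the whole flow in a square. Novikov \cite{N1,N2} built a similar description for the foliations $\mathrm{Re}\,\omega=0$, where $\omega$ is a generic holomorphic 1-form on a surface of higher genus. It depends on the existence of $g$ disjoint pairs of transversal curves of this kind.

{\bf Question: How much of the theory of flows on surfaces is needed to find these curves?}

We shall need only flow boxes, the local picture of a saddle, general position of curves and the index formula.

Throughout, $M$ is a closed connected oriented surface of genus $g\geq1$, and $X$ is a $C^1$ vector field on $M$ all of whose zeroes are nondegenerate saddles. By the index formula there are $2g-2$ of them. The flow is denoted by $\varphi_t$. Trajectories are understood to be nonconstant.

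{\bf Definitions}

a. A {\bf transversal} is an immersed $C^1$ curve which avoids the saddles and is nowhere tangent to $X$. Its positive direction crosses the trajectories from left to right.

b. A {\bf pair} consists of two simple closed transversals which have exactly one common point and cross transversally there. A {\bf Transversal Canonical Basis} is a family of $g$ disjoint pairs $a_j,b_j$. (Their intersection matrix is unimodular, so they form a basis of $H_1(M,\mathbb Z)$.)

c. The field $X$ is of {\bf class $G$} if it has no periodic trajectories and no saddle connections, loops included.

d. A {\bf section} is a finite union of disjoint simple closed transversals which meets every trajectory.

\begin{thm}
Every vector field of class $G$ has a Transversal Canonical Basis.
\end{thm}

The proof occupies Sections 1--3. Section 4 contains consequences for holomorphic forms.

\begin{rem}
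For generic holomorphic forms and $g=2,3$, Theorem 1 is due to Novikov. The general case is due to Levitt, whose argument appears in \cite[Appendix]{N1} and in \cite{N2}; we know of no other. It quotes from \cite{L} a decomposition of $M$ by $3g-3$ transversals into a necklace of pants, and then draws the basis in this necklace. Our two-saddle blocks are the links of that necklace, and our last pair $a_g,b_g$ is Levitt's. The gain is that the decomposition theorem is no longer an input: one short induction produces the links together with their pairs.

The existence of a connected section (Section 3) is not new as a statement. It follows from the necklace, and the general problem of global sections is studied by Danthony \cite{D}. Our tools are classical too. Lemma 1 is a two-dimensional form of the rearrangement of critical points in Morse theory \cite[\S4]{Mi}. Linked pairs are taken from the usual proof of the classification of surfaces \cite{ST}, and the chord diagram of separatrices behind them is a standard code for Morse flows (see, for example, \cite{P}). The closing of a returning trajectory to a transversal is an old device, used also in \cite{N1}.
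\end{rem}

\vspace{0.3cm}

\centerline{\Large Section 1.}
\centerline{\Large Blocks. Pushing a Transversal across Saddles.}

\vspace{0.5cm}

In a flow box with coordinates $(x,t)$ and $X=\partial_t$, transversals are locally the graphs $t=f(x)$. In particular, a corner between two consecutive positive transversal arcs can always be rounded.

Let $K\subset M$ be the compact complement of small open discs around the saddles. Every trajectory meets $K$. A half-trajectory which does not tend to a saddle visits $K$ at arbitrarily large times.

{\bf Definition}. A {\bf block} is a compact oriented surface, possibly disconnected, carrying a $C^1$ field with nondegenerate saddles as its only zeroes, such that:

I. The field is transversal to the boundary. It points inwards along the {\bf entrance} and outwards along the {\bf exit}.

II. Every trajectory runs from the entrance to the exit, from the entrance to a saddle, or from a saddle to the exit.

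The two points of the entrance where the incoming separatrices of a saddle begin are called its {\bf feet}.

{\bf Cutting $M$ along a section gives a block.} Indeed, by compactness all points of $K$ reach the section within a bounded time, positive or negative. So a half-trajectory which does not tend to a saddle crosses the section infinitely many times. Saddle connections, if there are any, are cut as well.

\begin{lem}
Let $S$ be any set of saddles of a block $W$. There is a finite union $\Gamma_S$ of disjoint simple closed transversals in the interior of $W$ with the following properties.

(a) Its components are given by this rule: cut the entrance at the feet of the saddles of $S$, and join the arc ending at each foot to the arc beginning at the other foot of the same saddle.

(b) It divides $W$ into a lower block, containing the entrance and $S$, and an upper block, containing the exit and the other saddles. Every trajectory from the entrance to the exit crosses it exactly once.
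\end{lem}

Proof. For a point $x$ of the entrance let $T(x)\in(0,\infty]$ be the time needed to reach the exit. This function is continuous, and it is infinite exactly at the feet. The map $(x,t)\mapsto\varphi_t(x)$, $0\leq t\leq T(x)$, gives $C^1$ coordinates on the complement of the saddles and of their outgoing separatrices.

For each $p\in S$ draw a short transversal arc across each of the two outgoing separatrices of $p$. The two halves of such an arc lie in adjacent hyperbolic sectors. Hence the backward flow carries the first half onto a small interval ending at one foot of $p$, and the second half onto a small interval beginning at the other foot. For the second arc the feet exchange roles. So all these half-arcs together form the graph $t=\tau(x)$ of a $C^1$ function, defined on punctured neighborhoods of the feet of $S$ and tending to $+\infty$ at these feet.

Shorten the arcs slightly and extend $\tau$, by a partition of unity, to the whole entrance minus the feet of $S$, keeping $0<\tau<T$. Let $\Gamma_S$ be the graph of $\tau$ together with the midpoints of the arcs. It is compact, embedded and transversal, and it satisfies (a).

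By construction $\Gamma_S$ misses the incoming separatrices of $S$ and the outgoing separatrices of the other saddles. It crosses every other trajectory once. Therefore every point of $W\setminus\Gamma_S$ is of exactly one of two kinds:

Lower: its forward orbit meets $\Gamma_S$ or tends to a saddle in $S$.

Upper: its backward orbit meets $\Gamma_S$ or tends to a saddle not in $S$.

\noindent Both conditions are open, since $\Gamma_S$ crosses both outgoing separatrices of each saddle in $S$ and both incoming separatrices of each other saddle. This gives (b). $\square$

\vspace{0.5cm}

\centerline{\Large Section 2. Linked Saddles and the Basis.}

\vspace{0.5cm}

\begin{thm}
If $X$ has a connected section $C$, then it has a Transversal Canonical Basis with $a_g=C$. Periodic trajectories and saddle connections are allowed here.
\end{thm}

All pairs but the last come from the following lemma.

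\begin{lem}
Let $W$ be a block with $2k$ saddles whose entrance and exit are single circles, and let $\gamma$ be a trajectory from the entrance to the exit. Then the interior of $W$ contains $k$ disjoint pairs which miss $\gamma$.
\end{lem}

Proof. We use induction on $k$. There is nothing to prove for $k=0$, so let $k>0$.

Step 1: Two saddles are linked. The entrance without the initial point of $\gamma$ is an oriented line. Denote the feet of a saddle $p$ by $p_1<p_2$, and choose $p$ so that the interval $(p_1,p_2)$ is minimal under inclusion.

Suppose that this interval contains no foot, and let $S$ be the set of all saddles. By rule (a), the interval closes up by itself, so $\Gamma_S$ is disconnected. But the upper block has no saddles, so the flow maps $\Gamma_S$ homeomorphically onto the exit, which is connected. This is a contradiction.

Thus $(p_1,p_2)$ contains a foot of another saddle $q$, and by minimality only one. Exchanging the names if necessary, we have
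$$p_1<q_1<p_2<q_2 .$$

Step 2: Splitting off these two saddles. Put
$$I_1=(p_1,q_1),\qquad I_2=(q_1,p_2),\qquad I_3=(p_2,q_2),$$
and let $I_4$ be the remaining arc of the entrance, where $\gamma$ begins. Rule (a) for $S=\{p,q\}$ joins the arcs in the order
$$I_3\to I_2\to I_1\to I_4\to I_3 .$$
So $\Gamma_{\{p,q\}}$ is a single circle. By induction, the interior of the upper block contains $k-1$ disjoint pairs missing $\gamma$. It remains to find one more pair inside the lower block $W'$.

Step 3: The pair. Apply Lemma 1 to $W'$ twice, with $S=\{p\}$ and with $S=\{q\}$. Let $a$ be the component of $\Gamma_{\{p\}}$ over $(p_1,p_2)$, and let $b$ be the component of $\Gamma_{\{q\}}$ over $(q_1,q_2)$. These curves are the graphs of functions $\tau_a,\tau_b$, each closed up by one point on an outgoing separatrix of its own saddle. They miss $\gamma$, and they can meet only over $I_2$.

Along $I_2$ the difference $\tau_a-\tau_b$ runs from $-\infty$ to $+\infty$. Redraw $\tau_b$ over a compact part of $I_2$ so that this difference has a single zero, a simple one. Explicitly, take $x_0\in I_2$ and a cut-off function $0\leq\chi\leq1$ compactly supported in $I_2$, equal to $1$ on an open interval containing $x_0$ and all the zeroes. Replace $\tau_b$ by
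$$(1-\chi)\tau_b+\chi\cdot\bigl(\tau_a+\delta(x_0-x)\bigr).$$
For small $\delta>0$ the graph stays inside $W'$, and $a,b$ is the required pair. $\square$

\vspace{0.2cm}

Proof of Theorem 2. Cut $M$ along $C$, and let $\gamma$ be a trajectory of this block starting at a point of the entrance which is not a foot. Lemma 2 gives $g-1$ disjoint pairs missing $C\cup\gamma$.

Choose a thin annulus $N=\{\varphi_t(x):x\in C,\ |t|\leq\varepsilon\}$ and a thin flow box around the part of $\gamma$ outside $N$, both disjoint from these pairs. The box leads from the circle $t=\varepsilon$ to the circle $t=-\varepsilon$, and one of its two diagonals is positive when traversed in this direction. Follow this diagonal, and return to its initial point through $N$ along a spiral on which both $x$ and $t$ increase. After rounding the two corners we obtain a simple closed transversal $b_g$ which crosses $a_g=C$ exactly once and misses the other pairs. $\square$

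\vspace{0.5cm}

\centerline{\Large Section 3. A Connected Section for the Class $G$.}

\vspace{0.5cm}

Theorem 1 is obtained by combining Theorem 2 with the next two lemmas.

\begin{lem}
A field of class $G$ has a section.
\end{lem}

Proof. Any trajectory $\ell$ has a half which does not tend to a saddle, and which therefore accumulates at a point of $K$. Since $\ell$ is not periodic, it crosses a short transversal arc $J$ through this point at two different points. Take a thin flow box around the piece of $\ell$ between them, with its ends on $J$. Go along $J$ in the positive direction from one end of the box to the other, and return along that diagonal of the box which is positive in the direction of return. Rounding the corners, we get a closed transversal which crosses $\ell$. It may have self-intersections.

The points whose trajectories cross a given closed transversal form an open set. Finitely many of these sets cover $K$, so finitely many closed transversals meet all trajectories. Since $K$ is compact, this property survives a $C^1$-small perturbation of the curves. We may thus assume that their only intersections and self-intersections are finitely many transversal double points.

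In a small flow box around a double point the two branches are graphs of functions $f_1,f_2$. Replace them by the graphs of $\min(f_1,f_2)$ and $\max(f_1,f_2)$, pulled slightly apart and rounded. The resulting curves are simple and disjoint, and their union meets the same trajectories as before. $\square$

\begin{lem}
For a field of class $G$, a section $\Gamma$ with the least number of components is connected.
\end{lem}

Proof. Let $W$ be the block obtained by cutting along $\Gamma$. As there are no saddle connections, every trajectory of $X$ crosses $\Gamma$ infinitely many times. In particular it passes through $W$ from the entrance to the exit. By Lemma 1(b), every $\Gamma_S$ is therefore again a section. If the feet of a saddle $p$ lay on different circles, rule (a) would merge these circles, and $\Gamma_{\{p\}}$ would have fewer components than $\Gamma$. So the two feet of each saddle lie on the same circle.

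Assign to a point of $W$ the entrance circle reached by its backward orbit. If this orbit tends to a saddle, take the circle containing the feet of the saddle. This assignment is locally constant, so each component of $W$ has exactly one entrance circle. It also has at least one exit circle, and hence exactly one, because the total numbers of entrance and exit circles agree.

Since $M$ is connected, the components of $W$ are glued in a single cyclic chain. Every trajectory crosses the circles of $\Gamma$ in this cyclic order, so it crosses all of them. Thus each circle is a section by itself, and by minimality there is only one. $\square$

\vspace{0.2cm}

{\bf This completes the proof of Theorem 1.}

\vspace{0.5cm}

\centerline{\Large Section 4. Holomorphic Forms. Gluing from Tori.}

\vspace{0.5cm}

Let $\omega$ be a holomorphic 1-form with simple zeroes, and let $X$ be the Hamiltonian field of the closed form $\mathrm{Re}\,\omega$ with respect to a smooth area form. Its zeroes are nondegenerate saddles, and its trajectories are the vertical lines of the flat metric $|\omega|^2$. For generic $\omega$ it is of class $G$. Theorem 2 allows us to drop genericity.

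\begin{thm}
For every holomorphic 1-form $\omega$ with simple zeroes, the foliation $\mathrm{Re}\,\omega=0$ has a Transversal Canonical Basis.
\end{thm}

Proof. We use a classical fact \cite[Section 1]{MT}: for all directions except countably many, every straight ray which does not hit a zero of $\omega$ is dense in $M$. Take a dense nonvertical ray starting at a regular point $z$. Cover $K$ by the interiors of finitely many small parallelograms with sides vertical or parallel to the ray. A long initial piece of the ray crosses each of them from one vertical side to the other, so it meets every trajectory.

Take a short vertical segment $J$ centered at $z$ which meets this piece only at $z$, and continue the ray until its first return to $J$. A thin parallelogram around $J$ meets the resulting arc only in its two end segments, which lie on opposite sides of $J$. Replace them by the straight segment joining their outer ends, and round the corners. This is a connected section, so Theorem 2 applies. $\square$

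\vspace{0.2cm}

Our blocks also give the gluing model of \cite[Section 3]{N1}. Here $\omega$ is called {\bf generic} if its zeroes are simple, and the integral of $\mathrm{Re}\,\omega$ is nonzero over every nonzero integer homology class and along every path between different zeroes. A {\bf slit} is a transversal segment. To glue two measured foliations along slits of equal measure, we cut both slits and attach each side of one to the opposite side of the other, preserving the measure. Foliations are considered up to homeomorphisms preserving the leaves and the transversal measure.

\begin{thm}
Let $\omega$ be generic and $g\geq2$. The foliation $\mathrm{Re}\,\omega=0$ can be obtained by gluing a torus with one slit to each slit of either of the following surfaces:

(i) a torus with $g-1$ disjoint slits;

(ii) a sphere foliated by parallels, with $g$ slits which are disjoint except that exactly two of them end at each pole. One slit joins the poles.

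All the tori carry irrational straight line flows.
\end{thm}

Proof. Cut $M$ along a connected section $C$. The induction of Lemma 2 divides it into $g-1$ blocks $W'$ with two linked saddles each, followed by a cylinder without saddles. The separatrices divide $W'$ into four rectangles lying over $I_1,\dots,I_4$. Draw them with vertical trajectories, with width equal to the transversal measure, and with the saddles at the midpoints of the vertical sides. Their lower halves form a cylinder in the cyclic order $1,2,3,4$. By Step 2 their upper halves form a cylinder in the order $3,2,1,4$. So $W'$ is a vertically foliated cylinder, cut along a horizontal segment whose two banks are reglued by the exchange $I_1I_2I_3\to I_3I_2I_1$.

Join the ends of each bank by a transversal arc running close to it, and cut along these two arcs. In each of the two resulting parts identify the arcs with each other, preserving the measure. The part between the arcs becomes the hexagon $I_1I_2I_3I_1^{-1}I_2^{-1}I_3^{-1}$ with opposite sides glued. This is a torus, and its foliation is nonsingular, since each of the two vertices has one incoming and one outgoing leaf. The other part becomes a vertically foliated cylinder. Thus $W'$ is a cylinder with a torus glued along a slit missing $\gamma$. Stacking the cylinders and regluing $C$, we get (i).

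Now cut the torus of (i) along $C\cup\gamma$. We obtain a vertically foliated rectangle with $g-1$ slits inside. Their ends correspond to different zeroes, so by genericity they have different abscissas. Join the leftmost end to the rightmost one by two transversal arcs, one below and one above all the slits. Cut and identify these arcs as before. The part between them becomes a sphere foliated by parallels, with a new slit from pole to pole. The other part becomes a torus with one slit. This gives (ii).

A nonsingular measured foliation of a torus is a straight line foliation. Every nonzero homology class of one of our tori is represented by a loop avoiding the slits, and this loop is not homologous to zero in $M$. Its period is nonzero by genericity, so the slope is irrational. $\square$

\vspace{0.2cm}

{\bf Conclusion.} A connected section supplies one pair of a Transversal Canonical Basis, and each of the other $g-1$ pairs comes from two linked saddles. In the resulting gluing model the sphere has two centers and no saddles. So every generic foliation has a model of the kind called minimal in \cite{N1}.

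\end{document}
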